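# Exact Onset of Phase Separation Driven by External Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conserved Ginzburg–Landau model with a fluctuating control parameter is studied without linearization or mean-field closure. For noise intensities below an explicit fraction of the spatial coupling, the threshold obtained from the linear dispersion relation is proved to be the exact critical point, in every dimension. On one side of it, every initial condition relaxes to the thermal background. Just on the other side, the second moment stays above a positive constant, independent of system size and of the small thermal noise. For stronger noise, mode coupling is shown to move the edge of the thermal background. The result is contrasted with the nonconserved case.

Random variations of a control parameter can create order, both in zero-dimensional systems [1] and in extended media [2]. For a nonconserved order parameter, the resulting transition has been examined by stability analysis [3] and by renormalization [4]. The conserved case was opened by García-Ojalvo, Lacasta, Sancho and Toral [5]. They linearized the dynamics, discarded the coupling between Fourier modes, and obtained a threshold for noise-induced phase separation that agreed reasonably with their simulations. A mean-field theory later recovered this threshold in the limit of infinite spatial coupling [6], and the subsequent domain growth was analysed in [7].

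These approximations do not locate the transition of the nonlinear system at finite coupling. A moment can grow because of rare realizations, while the typical one decays. An unstable state could also give way to a few isolated domains, whose density vanishes in a large system. Rigorous results on instability under multiplicative noise [8–10] rely on positivity of the solution in a fixed bounded domain, whereas the conserved field changes sign and has no maximum principle. In this Letter we overcome these difficulties and prove that the threshold of [5] is exact over a finite range of noise intensities.

We take model B on a periodic lattice of $N=L^d$ sites, with lattice Laplacian $\Delta$:

$$d\psi=\Delta(r\psi+\psi^3-K\Delta\psi)\,dt+\Delta(\psi\circ dW)+d\xi .\tag{1}$$

The external (Stratonovich) noise and the thermal noise are independent, with

$$\langle dW_x\,dW_{x'}\rangle=2\sigma^2g_{x-x'}\,dt,\qquad \langle d\xi_x\,d\xi_{x'}\rangle=-2\varepsilon\Delta_{xx'}\,dt .$$

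Here $\sigma>0$. The correlation $g$ is summable, has the symmetries of the lattice, and has a spectrum satisfying $0<g_-\le\hat g(k)\le g_+$. The correlation used in [5] qualifies, and white noise has $g_\pm=1$. The initial condition is deterministic and has zero spatial mean.

Let $g_0$ and $g_1$ be the same-site and nearest-neighbour values of $g$. The Itô form of (1) is

$$d\psi=(B\psi+\Delta\psi^3)\,dt+\Delta(\psi\,dW)+d\xi,\qquad B=\Delta(a-K'\Delta),\tag{2}$$

with the effective parameters of [5],

$$a=r-r_c,\qquad r_c=2d\sigma^2(g_0-g_1),\qquad K'=K-\sigma^2g_1 .\tag{3}$$

We assume $K'>0$ and measure the noise by

$$\kappa=\sigma^2g_+/K' .$$

The symbol of $-\Delta$ is $q(k)=2\sum_j(1-\cos k_j)$, and that of $-B$ is $\omega=q(a+K'q)$. Integrals over $k$ are normalized averages over the Brillouin zone. On the finite lattice $g$ is periodized, which changes $g_0$ and $g_1$ by amounts that vanish as $L\to\infty$. Theorem 1 uses the periodized values, and the other two theorems use the limiting ones.

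The criterion for phase separation in [5] is that the second moment settles at a nonzero value instead of decaying to the thermal background. Write $[f]_n^n$ for the average of $|f|^n$ over sites, over times in $[0,T]$ and over the noise. Set

$$M_n=[\psi]_n^n,\qquad J^+=\limsup_{T\to\infty}M_2,\qquad J^-=\liminf_{T\to\infty}M_2 .$$

**Theorem 1.** *Let $\kappa<1/3$. For every $L$, $\varepsilon\ge0$ and initial condition,*

$$J^+\le C\big\{(r_c-r)_++\sqrt\varepsilon\,\big\},\qquad\text{and}\qquad J^+\le \frac{C\varepsilon}{r-r_c}\quad\text{if } r>r_c,$$

*where $C$ depends only on $\kappa$. If $\varepsilon=0$ and $r\ge r_c$, then $\psi(t)\to0$ almost surely.*

**Theorem 2.** *Let $\kappa<1$. There is $r_*<r_c$ such that, for each $r\in(r_*,r_c)$, there are $c,\varepsilon_0,L_0>0$ with*

$$J^-\ge c$$

*for all $L\ge L_0$, all $0\le\varepsilon\le\varepsilon_0$ and every nonzero initial condition. If $\kappa g_+/g_-\le1/50$, this holds throughout the noise-induced range $0\le r<r_c$.*

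**Theorem 3.** *Let $\kappa$ be arbitrary. Suppose either that $r<r_c$, or that the noise is white, $a\ge0$ and $\sigma^2\int q/(a+Kq)\,dk>1$. Then there are $\beta<1$ and $c>0$ such that $J^-\ge c\,\varepsilon^\beta$ for all large $L$ and small $\varepsilon$.*

Thus, for $\kappa<1/3$, the second moment in the limit $L\to\infty$, $\varepsilon\to0$ vanishes for $r\ge r_c$, is positive just below $r_c$, and goes to zero continuously. For white noise the condition is $\sigma^2<K/3$.

In what follows, $\|\cdot\|$ is the $\ell^2$ norm. Positive constants $c,C$ may depend on $d,\sigma,g,K,r$. Unless stated otherwise, they do not depend on $L$, $\varepsilon$, $T$ or the initial condition.

We shall need two a priori estimates. With $\|\psi\|_{-1}^2=\langle\psi,(-\Delta)^{-1}\psi\rangle$, Itô's formula gives

$$\begin{aligned}\text{drift of }\|\psi\|_{-1}^2&\le-2\textstyle\sum\psi_x^4+C\|\psi\|^2+2\varepsilon N,\\ \text{drift of }\textstyle\sum\psi_x^4&\le-4\|\nabla\psi^3\|^2+C\textstyle\sum\psi_x^4+C\varepsilon\|\psi\|^2 .\end{aligned}\tag{4}$$

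The first line excludes explosion. It also shows that, at fixed $L$, $E\|\psi(T)\|^2$ grows at most linearly, even if the process is stopped. Integrating (4) in time yields

$$M_4\le CM_2+\varepsilon+O(1/T),\qquad [\nabla\psi^3]_2^2\le C(M_4+\varepsilon M_2)+O(1/T).\tag{5}$$

The $O(1/T)$ terms may depend on $L$ and on the initial condition.

We begin with Theorem 1. As in Da Prato and Debussche [11], we split off a stochastic convolution. The point here is that its fourth moment can be closed against the cubic term. Choose $\mu\ge a_+$, with $\mu>0$ if $\varepsilon>0$. Write $\psi=z+v$, where $z(0)=0$ and

$$dz=\Delta(\mu-K'\Delta)z\,dt+\Delta(\psi\,dW)+d\xi .$$

The thermal part of $z_x$ is Gaussian, with variance at most $\varepsilon/\mu$. The remaining part $z'$ is a stochastic integral against the kernel $A_t$ of $\Delta e^{t\Delta(\mu-K'\Delta)}$. By Parseval's identity,

$$\int_0^\infty\sum_xA_t(x)^2\,dt=\frac1N\sum_{k\ne0}\frac{q}{2(\mu+K'q)}\le\frac1{2K'} .\tag{6}$$

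For a continuous martingale $Z$ that starts at zero and has variance rate $\Gamma$, one has $\frac{d}{dt}EZ^4=6EZ^2\Gamma$. Hence $(EZ^4)^{1/2}\le3\int(E\Gamma^2)^{1/2}dt$. Applied to $z'$, this gives

$$\big(Ez'_x(t)^4\big)^{1/2}\le6\sigma^2g_+\int_0^t\sum_{x'}A_{t-s}(x-x')^2\big(E\psi_{x'}(s)^4\big)^{1/2}ds .$$

Put $\Psi=[\psi]_4$ and $\vartheta^2=\sqrt3\,\varepsilon/\mu$, with $\vartheta=0$ if $\varepsilon=0$. Young's convolution inequality and (6) then give

$$[z]_4\le\sqrt{3\kappa}\,\Psi+\vartheta .\tag{7}$$

The remainder $v$ has zero mean and obeys

$$\dot v=\Delta\{\psi^3+(a-\mu)\psi+\mu v-K'\Delta v\}.$$

Differentiating $\|v\|_{-1}^2$ and using $v\psi^3=\psi^4-z\psi^3$, we find

$$\Psi^4+K'[\nabla v]_2^2\le\Psi^3[z]_4+(\mu-a)[\psi]_2[v]_2+\frac{\|\psi(0)\|_{-1}^2}{2NT}.\tag{8}$$

For $\kappa<1/3$, Eqs. (7) and (8) imply

$$(1-\sqrt{3\kappa})\,\Psi^4\le\vartheta\Psi^3+(\mu-a)\Psi(2\Psi+\vartheta)+O(1/T).$$

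Therefore $J^+\le\limsup\Psi^2\le C(\vartheta^2+\mu-a)$. The choices $\mu=a_++\sqrt\varepsilon$ and $\mu=a$ give the two bounds of the theorem.

If $\varepsilon=0$ and $\mu=a\ge0$, the same inequality shows that $\int_0^\infty\sum\psi_x^4\,dt$ has finite mean. By (4), $\sum\psi_x^4-C\int_0^t\sum\psi_x^4\,ds$ is then a local supermartingale with an integrable lower bound. So $\sum\psi_x^4$ converges almost surely, and its limit must be zero. This proves Theorem 1.

We now turn to $r<r_c$. The first step is to show that typical solutions of the linearized equation grow, with all mode-coupling terms retained. Let $X_0(t)$ be the flow of

$$du=Bu\,dt+\Delta(u\,dW)$$

on $\ell^2(\mathbb Z^d)$. For a function $F$ of the state, $\mathcal LF$ will denote its drift under the linear equation being considered, and $\Gamma(F)$ its variance rate. Thus

$$\mathcal L\log F=\frac{\mathcal LF}{F}-\frac{\Gamma(F)}{2F^2}.$$

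**Lemma 1.** *Let $-8dK'\le a<0$, $\Lambda=a^2/4K'$ and $\theta(\nu)=\nu+\sqrt{1+\nu^2}$. Suppose that, for some $b>1$,*

$$\rho:=\sigma^2g_+\!\int\frac{q^2\,dk}{b\Lambda+\omega}<1\quad\text{and}\quad b<1+\theta(\nu_0)^{-4},\quad\text{where }\ \nu_0^2=\frac{g_+}{g_-}\frac{\rho}{1-\rho}.\tag{9}$$

*Then $E\log\|X_0(T)u\|\ge\log\|u\|+cT-C$ for all $u\ne0$ and $T\ge0$.*

*Proof.* For an even bounded function $w(k)\ge0$, let $Q_w=\int w|\hat u|^2dk$ and

$$\mathcal Tw(k)=2\sigma^2\int\hat g(k-k')\,q(k')^2\,w(k')\,dk' .$$

Itô's formula and the Cauchy–Schwarz inequality give

$$\mathcal LQ_w=Q_{-2\omega w+\mathcal Tw},\qquad \Gamma(Q_w)\le4Q_wQ_{\mathcal Tw}.\tag{10}$$

Put $\alpha=1+\theta(\nu_0)^{-4}$ and choose $\lambda\in(b\Lambda/\alpha,\Lambda)$. Let $w_1$ be the indicator of the band $\{-\omega\ge\lambda\}$. This band has positive measure, because $\Lambda=\max(-\omega)$. Define $w_0$ by

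$$2(b\Lambda+\omega)w_0=\mathcal Tw_1+\mathcal Tw_0 .$$

The map $n\mapsto\mathcal T\big(n/(2b\Lambda+2\omega)\big)$ preserves positivity and has norm at most $\rho$ on bounded functions. Its Neumann series therefore gives a solution $w_0$ lying between two positive constants. Since $\sup\mathcal Tw_1\le(g_+/g_-)\inf\mathcal Tw_1$, it also gives $\mathcal Tw_0\le\nu_0^2\,\mathcal Tw_1$.

Write $Q_i=Q_{w_i}$, $Q=Q_0+Q_1$ and $I=Q_{\mathcal Tw_1}$. By (10),

$$\mathcal LQ_0=2b\Lambda Q_0-I,\qquad \mathcal LQ\ge2\lambda Q,\qquad\Gamma(Q_1)\le4Q_1I .$$

Also $\Gamma(Q_0)=4\nu^2Q_0I$ for some state-dependent $\nu\in[0,\nu_0]$. With $s^2=Q_1/Q_0$, it follows that

$$\frac{\Gamma(Q)}{2Q^2}\le\frac{2I}{Q_0}\Big(\frac{s+\nu}{1+s^2}\Big)^2\le\frac{I}{Q_0}\,\frac{\theta(\nu)^2}{2}.$$

Since $1+2\nu^2=(\theta^2+\theta^{-2})/2$, we obtain

$$\mathcal L(\alpha\log Q-\log Q_0)\ge2(\alpha\lambda-b\Lambda)+\frac{I}{2Q_0}\big\{\theta(\nu)^{-2}-(\alpha-1)\theta(\nu)^2\big\}.$$

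The first term is positive and the second is nonnegative. Finally, $\alpha\log Q-\log Q_0=2(\alpha-1)\log\|u\|+O(1)$. ∎

Condition (9) holds in both cases of Theorem 2. Completing the square shows that

$$\frac{K'q^2}{b\Lambda+\omega}\le\frac b{b-1}.$$

By dominated convergence, $\rho\to\kappa$ as $a\to0^-$ at fixed $b$. If $\kappa<1$, we therefore satisfy (9) by taking first $b-1$ and then $|a|$ small.

If $\kappa g_+/g_-\le1/50$, take $b=6/5$. Then $\rho\le6\kappa$, so $\nu_0<0.4$ and $\theta(\nu_0)^4<5$. For $r\ge0$ we also have $|a|\le r_c\le2d\kappa K'$, so the lemma applies.

Linear growth does not yet exclude sparse domains. To do so, we must show that their tails also grow, however steep they are. For a slope $p\in\mathbb R^d$, put

$$\Delta_p=e^{-p\cdot x}\Delta\, e^{p\cdot x},\qquad m(p)=\max_je^{|p_j|}.$$

Let $\mathcal L_p$ refer to the linearized equation with $\Delta$ replaced everywhere by $\Delta_p$.

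**Lemma 2.** *Assume the conclusion of Lemma 1. For each $p$ there are functions $F_p,G_p$ on $\ell^2(\mathbb Z^d)$, homogeneous of degree two and comparable with $\|u\|^2$, such that*

$$\mathcal L_p\log F_p\ge c\,m(p)^2,\qquad \mathcal L_pG_p\ge c\,m(p)^2\|u\|^2 .\tag{11}$$

*Here $G_p$ is a quadratic form, and $F_p$ is $C^2$ with bounded Hessian away from the origin. All constants are independent of $p$.*

The proof uses the inequality of Carbery and Wright [12]. For a polynomial $P$ of degree at most $n$ in Gaussian variables, with values in a Hilbert space,

$$\Pr\big\{\|P\|\le\eta\,(E\|P\|^2)^{1/2}\big\}\le Cn\,\eta^{1/n},\tag{12}$$

with $C$ universal. This is their scalar inequality applied to $\|P\|^2$, and it extends to infinitely many variables by approximation. Short-time chaos expansions were used for a related purpose, bounding Lyapunov exponents from below, in [13]. The time averaging at the end of the proof is a standard device of persistence theory [14].

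*Proof.* In the time unit $m^{-2}$ the equation becomes

$$du=\tilde Bu\,dt+D(u\,dW),\qquad D=\Delta_p/m,\qquad\tilde B=(a/m)D-K'D^2 .$$

Its coefficients are bounded, so they range over a set with compact closure. For coefficients in this closure, let $X(t)$ be the flow. The process $\log\|X(t)u\|$ has bounded drift and bounded variance rate. Hence, for $\|u\|=1$ and every real $n$,

$$E\|X(t)u\|^n\le e^{C_nt},\qquad E\log^2\|X(t)u\|\le C(1+t)^2 .\tag{13}$$

Fix a point of the closure. Constants may depend on it until step (iii).

*(i) Growth from a point source.* Let $f_s=e^{s\tilde B}D\delta_0$ for $0\le s\le1$. We claim that, for some $\gamma>0$,

$$E\log\|X(T)f_s\|\ge\gamma T-C .\tag{14}$$

Suppose first that $p$ is finite. Then $X(T)f_s$ has the law of $m^{-1}e^{-p\cdot x}\Phi$, where

$$\Phi=X_0(T/m^2)\,e^{sB/m^2}\Delta\delta_0 .$$

The law of $\Phi$ is invariant under $x\to-x$, and $\|e^{-p\cdot x}\Phi\|\,\|e^{p\cdot x}\Phi\|\ge\|\Phi\|^2$. Thus $E\log\|e^{-p\cdot x}\Phi\|\ge E\log\|\Phi\|$, and Lemma 1 gives (14).

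The other points of the closure have $m=\infty$. After reflecting and relabelling the axes, they satisfy $Df(x)=\sum_jc_jf(x-e_j)$ with $c_1=1$, and $\tilde B=-K'D^2$. The solution starting from $f_s$ stays in the positive orthant. Its values $u_j$ at the sites $je_1$ obey

$$du_j=-K'u_{j-2}\,dt+u_{j-1}\,dW_{j-1},\qquad u_1\equiv1,\qquad u_j\equiv0\ \ (j\le0).$$

Split $W=W'+W''$ into independent parts, with $W'$ spatially white of intensity $2\sigma^2g_-$. Given $W''$, the variable $u_{n+1}(T)$ is affine in each of the independent processes $W'_1,\dots,W'_n$. The only term that contains all of them is

$$\int_{0<t_1<\dots<t_n<T}dW'_1(t_1)\cdots dW'_n(t_n),$$

whose variance is $(2\sigma^2g_-T)^n/n!$.

By (12) with degree one, any Gaussian vector $Z$, centred or not, satisfies $E\log\|Z\|\ge\frac12\log E\|Z-EZ\|^2-C$. Apply this conditionally to $u_{n+1}(T)$ as a function of $W'_n$. Apply it next to the resulting kernel as a function of $W'_{n-1}$, and continue down to $W'_1$. This yields

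$$E\log|u_{n+1}(T)|\ge\tfrac n2\log(2\sigma^2g_-T/n)-Cn .$$

Taking $n=\lfloor\gamma T\rfloor$ with $\gamma$ small proves (14).

*(ii) Growth from arbitrary data.* Let $\|u\|=1$ and $\tau=e^{-\gamma T/2}$. Let $Y$ be the flow from time $\tau$ to time $\tau+T$, and put $Z=YX(\tau)u$. Conditionally on $Y$, expand $Z=\sum_jZ_j$ in iterated Itô integrals of the noise on $[0,\tau]$. The Itô isometry and (13) give

$$E\Big\|\sum_{j>n}Z_j\Big\|^2\le e^{CT}(C\tau)^{n+1}.$$

The first-order term satisfies

$$S^2:=E\big(\|Z_1\|^2\mid Y\big)\ge2\sigma^2g_-\int_0^\tau\sum_x(e^{s\tilde B}u)_x^2\,\|Yf_{\tau-s}(\cdot-x)\|^2ds\ge c\,\tau e^{2\zeta}.$$

The last step is Jensen's inequality, with $\zeta$ the average of $\log\|Yf_{\tau-s}(\cdot-x)\|$ under the normalized weights $(e^{s\tilde B}u)_x^2$. Translation invariance, (13) and (14) give, for $T\ge1$,

$$E\zeta\ge\gamma T-C,\qquad E\zeta^2\le CT^2,\qquad Ee^{-2\zeta}\le e^{CT}.$$

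By Cauchy–Schwarz, we can therefore fix $n$, independently of $T$ and $u$, so that $E\big(\|\sum_{j>n}Z_j\|/S\big)\le e^{-T}$ for large $T$.

The polynomial $\sum_{j\le n}Z_j$ has conditional mean square at least $S^2$. By (12), its norm exceeds $2S/T$ with probability $1-o(1)$. Hence, outside an event of probability $o(1)$,

$$\log\|Z\|\ge\zeta-\gamma T/4-\log(CT).$$

Both sides have root mean square $O(T)$, so the exceptional event contributes $o(T)$ to the mean. Thus $E\log\|Z\|\ge3\gamma T/4-o(T)$, uniformly in $u$.

*(iii) Uniformity and averaging.* By (ii), each point of the closure has a time $T\ge1$ for which $E\log\|X(T)u\|\ge2$ on the unit sphere. At fixed $T$, Gronwall's inequality shows that $X(T)u$ is Lipschitz in the coefficients in mean square, uniformly in $u$. By the negative moments in (13), so is $E\log\|X(T)u\|$. Compactness now gives, for every $p$, a time $T_p\in[1,C]$ such that

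$$E\log\|X(T_p)u\|\ge\log\|u\|+1\qquad\text{for all }u\ne0 .$$

Define

$$\log F_p(u)=\frac2{T_p}\int_0^{T_p}E\log\|X(t)u\|\,dt,\qquad G_p(u)=\frac1{T_p}\int_0^{T_p}E\|X(t)u\|^2dt .$$

By (13) and Hölder's inequality we may differentiate under the expectation. The $j$th derivative of $\log F_p$ is then $O(\|u\|^{-j})$ for $j=1,2,3$. Together with (13), this gives the stated regularity and comparability. By the Markov property, the drifts of $\log F_p$ and $G_p$ are

$$\frac2{T_p}\,E\log\frac{\|X(T_p)u\|}{\|u\|}\ge\frac2{T_p},\qquad \frac{E\|X(T_p)u\|^2-\|u\|^2}{T_p}\ge\frac{(e^2-1)\|u\|^2}{T_p}.$$

Restoring the time unit gives (11). ∎

We can now prove Theorem 2. We observe the field through a weight of Carleman type, whose slope increases with the distance from the observation point. Far away, the growth rate $m^2$ in (11) then outweighs the cubic term, which carries only one factor of $m$. Only nearby sites of appreciable amplitude can stop the growth, so such sites must occur with positive density.

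For a large integer $R$ and $L\ge12R$, put

$$\varphi(x)=\Big(\frac{L}{2\pi R}\Big)^2\sum_j\Big(1-\cos\frac{2\pi x_j}L\Big),\qquad u=e^{-\varphi}\psi .$$

Let $p(x)=\nabla\varphi(x)$ and $m_x=m(p(x))$. The Hessian of $\varphi$ is at most $R^{-2}$, so $p$ varies by $O(1/R)$ over distances $O(R)$.

Choose cutoffs $0\le\chi_y\le1$ with increments $O(1/R)$, equal to one for $|x-y|_\infty\le R$ and to zero for $|x-y|_\infty\ge2R$. Regard $\chi_yu$ as a function on $\mathbb Z^d$, and define

$$\mathcal F=\sum_yF_{p(y)}(\chi_yu),\qquad\mathcal G=\sum_yG_{p(y)}(\chi_yu),\qquad\|u\|_*^2=\sum_xm_x^2u_x^2 .$$

Let $U_y$ be the $\ell^2$ norm of $u$ on the box $|x-y|_\infty\le3R$.

First omit the cubic term and the thermal noise. The operator

$$\chi_ye^{-\varphi}\Delta e^\varphi-\Delta_{p(y)}\chi_y$$

has finite range, is supported in this box, and has entries $O(m_y/R)$. The analogous operator for $B$ has entries $O(m_y^2/R)$. So $\chi_yu$ obeys the equation of Lemma 2 up to two errors. The drift error has norm $O(m_y^2U_y/R)$, and the error in the noise coefficient has Hilbert–Schmidt norm $O(m_yU_y/R)$.

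For the $y$th terms $F_y,G_y$ of the two sums, Lemma 2 and its derivative bounds therefore give

$$\min\Big\{\mathcal LF_y-\frac{\Gamma(F_y)}{2F_y},\ \mathcal LG_y\Big\}\ge c\,m_y^2\|\chi_yu\|^2-\Big(\frac CR+o(1)\Big)m_y^2U_y^2 .\tag{15}$$

The constants here do not depend on $R$. The term $o(1)$ comes from periodizing $g$, and vanishes as $L\to\infty$ at fixed $R$. Where $\chi_yu=0$, Itô's formula is justified by mollifying $F_p$. The Hessian bound is preserved, and such a box contributes only to the error term.

When summed over $y$, the first term on the right of (15) is at least $cR^d\|u\|_*^2$, while $\sum_y m_y^2U_y^2\le CR^d\|u\|_*^2$. We fix $R$, and then $L_0$, large enough to absorb the errors. From now on constants may depend on $R$. The Cauchy–Schwarz inequality gives $\Gamma(\mathcal F)/\mathcal F\le\sum_y\Gamma(F_y)/F_y$, so (15) passes to the sums.

The thermal noise in $u$ has a covariance of trace $4d\varepsilon\sum_xe^{-2\varphi(x)}$, which lies between $c\varepsilon$ and $C\varepsilon$ uniformly in $L$. Both $\mathcal F$ and the quadratic form $\mathcal G$ are comparable with $\|u\|^2$ and have bounded Hessians. Including the thermal noise, we arrive at

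$$\begin{gathered}\mathcal L\log\mathcal F\ge\frac{c\|u\|_*^2-C\varepsilon}{\|u\|^2},\qquad\mathcal L\mathcal G\ge c(\|u\|_*^2+\varepsilon),\\ \Gamma(\mathcal G)\le C\|u\|^2(\|u\|_*^2+\varepsilon).\end{gathered}\tag{16}$$

We next construct a function $V$ satisfying

$$\mathcal LV\ge c\,\Xi,\qquad\Xi=\frac{\|u\|_*^2+\varepsilon}{\|u\|^2+\varepsilon}\ge1 .\tag{17}$$

For $\varepsilon=0$ take $V=\log\mathcal F$. By pathwise uniqueness, a nonzero solution never reaches zero.

For $\varepsilon>0$, choose $C_0$ so that $\mathcal L\log\mathcal F\ge c\,\Xi$ when $\mathcal F\ge C_0\varepsilon$. Choose $C_1$ so that $\mathcal G\ge C_1\varepsilon$ implies $\mathcal F\ge2C_0\varepsilon$. Set

$$V=C_2\,h_1\big(\log(\mathcal F/\varepsilon)\big)+h_2(\mathcal G/\varepsilon),$$

where $h_1,h_2$ are smooth and nondecreasing. The function $h_1$ is convex, vanishes below $\log C_0$, and has slope one above $\log2C_0$. The function $h_2$ is the identity below $C_1$ and is constant above $2C_1$.

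By (16), the drift of the $h_1$ term is nonnegative everywhere, and is at least $cC_2\Xi$ when $\mathcal G\ge C_1\varepsilon$. The drift of the $h_2$ term is at least $c\,\Xi$ when $\mathcal G\le C_1\varepsilon$, and at least $-C\Xi$ everywhere. A large $C_2$ gives (17).

The cubic term adds $e^{-\varphi}\Delta e^\varphi(\psi^2u)$ to the drift of $u$. Its contribution to the drift of $\mathcal F$ or $\mathcal G$ is bounded in absolute value by

$$C\sum_yU_y^2\max_{|x-y|_\infty\le3R}m_x\psi_x^2\le C\big(\eta\|u\|_*^2+H\|u\|^2\big),$$

where $\eta>0$ is arbitrary and

$$H=\max_x\,(m_x\psi_x^2-\eta m_x^2)_+ .$$

The derivatives of $V$ with respect to $\mathcal F$ and $\mathcal G$ are at most $C/(\|u\|^2+\varepsilon)$. Fixing $\eta$ small, we conclude that under the full equation (2) the drift of $V$ is at least $c-CH$.

At fixed $L$ and $\varepsilon$, $V$ is bounded above by a multiple of $\log(2+\|\psi\|^2)$. By (4) and Jensen's inequality, $EV(T)\le o(T)$, also for the stopped process. Itô's formula with localization then gives

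$$\liminf_{T\to\infty}\frac1T\int_0^TEH\,dt\ge c .\tag{18}$$

It remains to bound $H$. For each site $x$, let $\bar x$ be the nearest of the $2^d$ sites whose coordinates are $0$ or $\lfloor L/2\rfloor$. The form of $\varphi$ gives $m_x\ge c\,e^{c|x-\bar x|}$. With $D_x=|\psi_x^3-\psi_{\bar x}^3|$, we have $\psi_x^2\le\psi_{\bar x}^2+D_x^{2/3}$. Young's inequality then yields

$$H\le C\sum_{\bar x}\psi_{\bar x}^4+C\sum_x\frac{D_x^2}{m_x}.$$

Equation (18) holds wherever the weight is centred, so we may average over the centre. The average of $D_x^2$ over the centre, time and noise is at most $|x-\bar x|_1^2\,[\nabla\psi^3]_2^2$. Moreover, $\sum_x|x-\bar x|_1^2/m_x\le C$ uniformly in $L$. For $\varepsilon\le1$, Eqs. (18) and (5) now give

$$c\le C\liminf_{T\to\infty}\big(M_4+[\nabla\psi^3]_2^2\big)\le C(J^-+\varepsilon).$$

Taking $\varepsilon_0$ small proves Theorem 2. The argument applies at every parameter value that satisfies (9).

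Theorem 3 needs only growth in mean square. In both of its cases there is a smooth, even, positive $w$ with $-2\omega w+\mathcal Tw\ge2\lambda w$ for some $\lambda>0$. For $a<0$, take a bump supported in $\{-\omega\ge\lambda\}$ plus a sufficiently small constant. In the white-noise case, take $w=1/(\lambda+\omega)$ with $\lambda$ small. For large $L$ the inequality persists on the finite lattice, with $\lambda$ halved.

Put $u=e^{-|x|/R}\psi$, with $|x|$ the periodic distance to the origin, and $Q=Q_w(u)$. The weight perturbs the linear operators by $O(1/R)$. For large $R$, Eq. (10) and the thermal noise therefore give

$$\mathcal LQ\ge c(Q+\varepsilon),\qquad\Gamma(Q)\le C(Q+\varepsilon)^2 .$$

Hence $\mathcal L(Q+\varepsilon)^\beta\ge c\,\varepsilon^\beta$ for some $\beta<1$ close to one.

Since $w$ is smooth and $Q\ge c|u_xu_{x'}|$, the cubic term changes this drift by at most

$$C\sum_{x,x'}n_{x-x'}\,e^{-\beta|x|/R}\,|\psi_x|^{2+\beta}|\psi_{x'}|^\beta ,$$

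where $n\ge0$ is summable uniformly in $L$. By (4), $E(Q(T)+\varepsilon)^\beta=o(T)$. Averaging over time and over the centre of the weight gives

$$c\,\varepsilon^\beta\le C\liminf_{T\to\infty}M_{2+2\beta}\le C\liminf_{T\to\infty}(M_2+M_4)\le C(J^-+\varepsilon).$$

This proves Theorem 3.

For white noise with $\sigma^2>K$, the second hypothesis of Theorem 3 holds on an interval of $r$ above $r_c$. There $J^-/\varepsilon\to\infty$ as $\varepsilon\to0$, although no mode has $\omega<0$. Mode coupling thus does matter at strong noise, and the constant $1/3$ in Theorem 1 cannot be raised above $1$.

The proved range includes the white-noise setting of [5], namely $d=2$, $K=1$, $r=0.2$. The threshold lies at $\sigma^2=0.05$, well inside $\kappa<1/3$. The patterns displayed there were obtained at $\sigma^2=0.1$, and (9) can be checked by hand at this point. With $b=6/5$,

$$\rho=0.1\int\frac{q^2\,dk}{(q-0.1)^2+0.002}.$$

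The integrand is at most $6$ everywhere. It is at most $2.25$, $1.235$ and $1.109$ for $q\ge0.3$, $1$ and $2$, respectively. For $q_0\le2$, the set $\{q\le q_0\}$ has measure at most $\pi q_0/32<q_0/10$. Hence $\rho<0.135$ and $\nu_0<0.4$, as required.

The state just below $r_c$ consists of large domains. Take $\kappa<1/3$ and $\varepsilon=\mu=0$. Then (6) gives $[z]_2\le\sqrt\kappa\,[\psi]_2$, and (8) gives $K'[\nabla v]_2^2\le2|a|M_2+O(1/T)$. The fraction of the time-averaged structure function carried by modes with $q>q_0$ is therefore asymptotically at most

$$\Big(\sqrt\kappa+\sqrt{2(r_c-r)/(K'q_0)}\Big)^2 .$$

More than half of it lies at wavelengths of order $\sqrt{K'/(r_c-r)}$ or larger, a scale that diverges at the transition.

A comparison with model A shows the role of the conservation law. In that model, the analogue of (6) involves $\int dk/(a+Kq)$, which diverges at threshold for $d\le2$. This agrees with the renormalization argument of [4], according to which the nonconserved critical point is unshifted at weak noise only for $d>2$. In model B the external noise enters through a Laplacian, as in dynamics that conserve the centre of mass [15]. Its variance carries a factor $q^2$, which keeps (6) bounded in every dimension.

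To conclude, $r_c=2d\sigma^2(g_0-g_1)$ is the exact onset of noise-induced phase separation in the nonlinear conserved model for $\kappa<1/3$, in any dimension and in the thermodynamic limit. Phase separation has been understood in the sense of [5], as a nonzero steady second moment. We have not proved long-range order or a coarsening law. Nor have we obtained a lower bound proportional to $r_c-r$, which would match Theorem 1 and fix the critical exponent. These questions, and the location of the transition for $\kappa\ge1/3$, remain open.

---

[1] W. Horsthemke and R. Lefever, *Noise-Induced Transitions* (Springer, Berlin, 1984).

[2] J. García-Ojalvo and J. M. Sancho, *Noise in Spatially Extended Systems* (Springer, New York, 1999).

[3] A. Becker and L. Kramer, Phys. Rev. Lett. **73**, 955 (1994).

[4] G. Grinstein, M. A. Muñoz, and Y. Tu, Phys. Rev. Lett. **76**, 4376 (1996).

[5] J. García-Ojalvo, A. M. Lacasta, J. M. Sancho, and R. Toral, Europhys. Lett. **42**, 125 (1998); cond-mat/9707186.

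[6] M. Ibañes, J. García-Ojalvo, R. Toral, and J. M. Sancho, Phys. Rev. E **60**, 3597 (1999).

[7] M. Ibañes, J. García-Ojalvo, R. Toral, and J. M. Sancho, Eur. Phys. J. B **18**, 663 (2000).

[8] D. Khoshnevisan, K. Kim, C. Mueller, and S.-Y. Shiu, arXiv:2012.12512.

[9] A. Blessing and T. Rosati, arXiv:2406.04651.

[10] J. Földes and D. Stacy, arXiv:2601.19145.

[11] G. Da Prato and A. Debussche, Nonlinear Anal. **26**, 241 (1996).

[12] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001), Theorem 8.

[13] M. Hairer, S. Punshon-Smith, T. Rosati, and J. Yi, arXiv:2411.10419; see also M. Hairer and T. Rosati, arXiv:2307.07472.

[14] M. Benaïm, arXiv:1806.08450.

[15] D. Hexner and D. Levine, Phys. Rev. Lett. **118**, 020601 (2017).
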